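# A short proof of the rigidity and Z-set unknotting theorem for abstract Nöbeling manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagórko proved that a homeomorphism between Z-sets in abstract Nöbeling manifolds extends to a homeomorphism of the manifolds if and only if it extends to an $n$-homotopy equivalence. We give a short proof of this theorem from textbook facts. It uses no partitions, no model space, and no resolution or shrinking theorem.

## 1. Introduction

All spaces are separable and metrizable, all maps are continuous, $I=[0,1]$, and $n\ge 0$ is a fixed integer. Approximation is measured by open covers of the target.

An *abstract Nöbeling manifold*, or *$\mathcal N_n$-space*, is an $n$-dimensional Polish space $X$ that is an absolute neighbourhood extensor in dimension $n$ and is *strongly universal*: every map into $X$ from a Polish space of dimension $\le n$ can be approximated by closed embeddings. A closed set $Z\subset X$ is a *Z-set* if $\mathrm{id}_X$ can be approximated by maps into $X\setminus Z$. Two maps are *$n$-homotopic* if their compositions with every map from a complex of dimension $<n$ are homotopic. An *$n$-homotopy equivalence* is a map with an inverse up to $n$-homotopy.

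**Theorem A** (the Main Theorem of [Na]). *Let $X,Y$ be $\mathcal N_n$-spaces and let $h\colon Z_X\to Z_Y$ be a homeomorphism between Z-sets in $X$ and $Y$. Then $h$ extends to a homeomorphism $X\to Y$ if and only if it extends to an $n$-homotopy equivalence $X\to Y$.*

### Previous work

The main consequence of Theorem A is the topological characterization of Nöbeling spaces and manifolds, a finite-dimensional analogue of Toruńczyk's theorem [To]. Kawamura, Levin and Tymchatyn [KLT] characterized the one-dimensional Nöbeling space. In all dimensions, Nöbeling spaces were characterized by Ageev [Ag], Levin [L1, L2] and Nagórko [Na], who proved Theorem A as stated. Chigogidze and Nagórko [CN] deduced a controlled version from the machinery of [Na].

These proofs fill, respectively, three papers, two papers and a memoir. Each constructs partitions and then improves the connectivity of all their intersections, one dimension at a time, while preserving the nerve. For Toruńczyk's theorem there is a short proof [DLM], but it starts from Z-set unknotting in a model space $H$ and uses $H\approx H\times I$, which fails for Nöbeling spaces. I know of no earlier short proof of Theorem A.

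### What is new

The contribution of this paper is the proof. It gives Theorem A in full and uses no result from the papers just cited. Instead of partitions we use *fine maps*, which are $UV^{n-1}$ up to a prescribed error. There are three steps.

1. **Telescope (§3).** Given a suitable retraction $f\colon X\to Y$, we replace $X$ by a polyhedron $P$. We find a homotopy $\Gamma\colon P\times I\to Y$, starting at $f$, that is fine as a map of the whole cylinder.
2. **Staircase (§4).** We embed $P$ in $X$ and use closeness to $P$ as the time coordinate of $\Gamma$. This gives a fine map $X\to Y$.
3. **Back and forth (§5).** It follows that a fine map has approximate inverses that are as fine as we like. Iterating gives a homeomorphism.

Several ingredients are borrowed. The lemmas of §2 are of a known kind (compare [Ch, §§4.1, 5.1]), and Lemma 1 uses the Kuratowski–Dugundji extension method. Proposition 6 is modelled on theorems of Bestvina–Walsh and Bryant–Ferry–Mio that deform highly connected maps to $UV^k$-maps (see [BFM]). Mapping telescopes are used to build resolutions in [L2] and [DLM]. The bookkeeping in §3 is the small object argument, and the limit in §5 is a standard back-and-forth argument.

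## 2. Conventions and standard lemmas

**Metrics.** A *metric* always induces the given topology, and a *pseudometric* is always continuous. We write $d(f,g)=\sup_x d(fx,gx)$ and $d^f(x,x')=d(fx,fx')$. Closed balls are denoted $B_d(y,r)$, and $N_r(S)$ is the open $r$-neighbourhood of $S$. The *tracks* of a homotopy $H$ are the sets $H(\{x\}\times I)$.

The sum of a metric and a pseudometric is a metric, and a metric larger than a complete metric is complete. Given an open cover, take a locally finite subordinate family of functions $\psi_i$ into $I$ with $\max_i\psi_i=1$. Adding $2\sum_i|\psi_i(y)-\psi_i(y')|$ to a metric makes its unit balls refine the cover. So to approximate $f$ means to find, for every metric $d$, a map $g$ with $d(f,g)\le1$. *Larger metrics give finer control.* We can always enlarge a metric so that two given disjoint closed sets are at distance at least $2$.

**Spheres.** A *sphere* in $X$ is a map $\partial D^j\to X$ with $0\le j\le n$. It *bounds in* $S\subset X$ if it extends to a map $D^j\to S$. The empty sphere ($j=0$) bounds in $S$ exactly when $S\ne\emptyset$. A space is $LC^{n-1}$ if each neighbourhood $U$ of a point contains a neighbourhood all of whose spheres bound in $U$.

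An *$n$-complex* is a countable locally finite simplicial complex of dimension $\le n$. Besides elementary general and PL topology, we use the following facts [En, Hu].

* **(F1)** Absolute neighbourhood extensors in dimension $n$ are $LC^{n-1}$. Locally finite complexes are ANRs, and so are $LC^{n-1}$.
* **(F2)** Every open cover of a space of dimension $\le n$ has a star-finite open refinement whose nerve is an $n$-complex.
* **(F3)** Let $g$ map a space of dimension $\le m$ to a locally finite, finite-dimensional complex $K$ of convex cells. Then $g$ can be *pushed into the $m$-skeleton*: there is a map $g'$ into $K^{(m)}$, equal to $g$ on $g^{-1}(K^{(m)})$, with $g'(x)$ in the smallest closed cell containing $g(x)$. (Maps from closed subsets of the domain to $S^k$ extend when $k\ge m$. Apply this cell by cell, from the top dimension down.)

**Definition.** Let $d$ be a metric on $Y$. A map $f\colon X\to Y$ is *$d$-fine* if, for every sphere $\sigma$ in $X$ and every $S\subset Y$,
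$$f\sigma\text{ bounds in }S\quad\Longrightarrow\quad\sigma\text{ bounds in }f^{-1}(N_1(S)).$$
The case $j=0$ says that $N_1(f(X))=Y$. The identity is $d$-fine for every $d$.

**Lemma 1 (lifting).** *For every metric $d$ on an $LC^{n-1}$ space $Y$ there is a metric $d^*\ge d$ with the following property. Let $X$ be $LC^{n-1}$ and let $f\colon X\to Y$ be $d^*$-fine. Let $C$ be closed in a space $E$ of dimension $\le n$, and let $\alpha\colon E\to Y$ and $\beta\colon C\to X$ satisfy $d^*(f\beta,\alpha|C)\le1$. Then $\beta$ extends to $\gamma\colon E\to X$ with $d(f\gamma,\alpha)\le1$. If $C=\emptyset$, then $\gamma$ can be chosen to factor through an $n$-complex.*

*Proof.* Since $Y$ is $LC^{n-1}$, there are metrics $d_0\ge\dots\ge d_n=4d$ such that every sphere in a ball $B_{d_{j-1}}(y,4)$ bounds in $B_{d_j}(y,1)$. Put $d^*=d_0$.

Choose a metric $\varrho\ge d_0^\alpha$ on $E$. By (F2), cover $E\setminus C$ by nonempty open sets $U$ with $\operatorname{diam}U\le\min\{1,\varrho(U,C)\}$ whose nerve $K$ is an $n$-complex. Let $\kappa\colon E\setminus C\to K$ be given by a partition of unity. For each simplex $\tau$ of $K$, choose a point $b_\tau$ in the intersection of the corresponding sets. Call a map $g$ from a $j$-simplex $\tau$ to $X$ *admissible* if
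$$fg(\tau)\subset B_{d_j}(\alpha b_\tau,3).$$

We define $g\colon K\to X$, admissible on every simplex. If $v$ is a vertex with $\varrho(b_v,C)<1$, put $g(v)=\beta(c)$, where $c\in C$ and $\varrho(b_v,c)\le2\varrho(b_v,C)$. At the other vertices, admissible values exist because $f$ is fine.

Suppose $g$ is defined on the boundary of a $j$-simplex $\tau$. Then $fg(\partial\tau)\subset B_{d_{j-1}}(\alpha b_\tau,4)$, so admissible extensions over $\tau$ exist. Choose one whose diameter, in a fixed metric on $X$, is at most twice the infimum. If the infimum is $0$, take the constant extension.

Put $\gamma=\beta\cup g\kappa$. Then $d_n(f\gamma,\alpha)\le4$, and it remains to check continuity at $c\in C$. Let $b\to c$ with $b\notin C$, and let $\tau$ be any face of the smallest simplex containing $\kappa(b)$. Then $b_\tau\to c$. We show by induction on $\dim\tau$ that $g(\tau)\to\beta(c)$. This is clear for vertices. If $g(\partial\tau)\to\beta(c)$, then $g|\partial\tau$ has extensions tending to $\beta(c)$, since $X$ is $LC^{n-1}$. These are eventually admissible, so $\operatorname{diam}g(\tau)\to0$. ∎

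We keep the notation $d^*$ throughout. Taking $f=\mathrm{id}$ gives the following statements.

**Corollary 2.** *Let $d$ be a metric on an $LC^{n-1}$ space $Y$.*

* (a) *If $C$ is closed in $E$, $\dim E\le n$, and $\alpha\colon E\to Y$, then every $\beta\colon C\to Y$ with $d^*(\beta,\alpha|C)\le1$ extends to $\gamma\colon E\to Y$ with $d(\gamma,\alpha)\le1$.*
* (b) *Maps $\beta_0,\beta_1$ from a space of dimension $<n$ with $d^*(\beta_0,\beta_1)\le1$ are joined by a homotopy $\beta_t$ with $d(\beta_t,\beta_0)\le1$.*
* (c) *Every sphere in $B_{d^*}(y,1)$ bounds in $B_d(y,1)$.*
* (d) *If $\dim Y\le n$, there are an $n$-complex $K$ and maps $\kappa\colon Y\to K$, $\mu\colon K\to Y$ with $d(\mu\kappa,\mathrm{id})\le1$.*

**Lemma 3 (general position).** *Let $A$ be a closed subset of an $\mathcal N_n$-space $X$ that is either a Z-set or locally compact. Then $\mathrm{id}_X$ can be approximated by maps $\theta$ with $\overline{\theta(X)}\cap A=\emptyset$. Hence every map into $X$ from a Polish space of dimension $\le n$ can be approximated by closed embeddings that miss $A$.*

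*Proof.* Fix a metric $d$. As $d$ is arbitrary, it suffices to find $\theta$ with $d(\theta,\mathrm{id})\le3$.

Suppose $A$ is a Z-set. Take $K,\kappa,\mu$ from Corollary 2(d), and a closed embedding $e\colon K\to X$ with $d(e,\mu)\le1$. By Tietze's theorem there is $\ell\colon X\to[0,\infty)$ such that $\ell e$ is proper. Choose $v\colon X\to X\setminus A$ with $d(v,\mathrm{id})\le1$ and $|\ell v-\ell|\le1$. Then $\ell ve$ is proper, so $ve\colon K\to X$ is proper and has closed image. Put $\theta=ve\kappa$.

Suppose $A$ is locally compact. Choose $\ell\colon X\to[0,\infty)$ that is proper on $A$, and enlarge $d$ so that $d(x,x')\ge4|\ell x-\ell x'|$. Take a closed embedding $(x,i)\mapsto e_i(x)$ of $X\times\mathbb N$ in $X$ with $d^*(e_i,\mathrm{id})\le1$. Each compact set $A_m=A\cap\ell^{-1}[m,m+1]$ misses some closed set $e_{i(m)}(X)$. By Corollary 2(a) there is $\theta_0$ with $d(\theta_0,\mathrm{id})\le1$ that equals $e_{i(m)}$ on $\ell^{-1}[m-\frac13,m+\frac43]$ for every even $m$. Since $\theta_0$ changes $\ell$ by at most $\frac14$, the closure of its image misses the closed set $A'=\bigcup_{m\text{ even}}A_m$. Enlarge $d$ so that $d(\theta_0(X),A')\ge2$, construct $\theta_1$ in the same way for odd $m$, and put $\theta=\theta_1\theta_0$.

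For the last assertion, compose the given map with $\theta$ and apply strong universality. ∎

## 3. The telescope

**Definition.** Let $\delta$ be a pseudometric on $Y$, possibly zero. A map $f\colon X\to Y$ of nonempty spaces is *$\delta$-split* if there is $e\colon Y\to X$ with $fe=\mathrm{id}$ and the following property. For every map $\beta$ from a compact polyhedron of dimension $<n$ to $X$, there is a homotopy $H$ from $ef\beta$ to $\beta$ such that the tracks of $fH$ have $\delta$-diameter $\le1$.

**Lemma 4.** *Let $f\colon X\to Y$ be $\delta$-split, and let $(K,L)$ be a compact polyhedral pair with $\dim K\le n$. Let $\alpha\colon K\to Y$ and $\beta\colon L\to X$ satisfy $f\beta=\alpha|L$. Then $\beta$ extends to $p\colon K\to X$ such that $fp$ is homotopic to $\alpha$ rel $L$, with tracks of $\delta$-diameter $\le2$.*

*Proof.* Triangulate the pair and set aside the open $n$-simplices of $L$, on which there is nothing to do. So we may assume $\dim L<n$. Take $H$ from the definition. On $K^+=(K\times0)\cup(L\times[0,2])$ define
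$$q(x,t)=\begin{cases}e\alpha(x),&t=0,\\ efH(x,1-t),&x\in L,\ 0\le t\le1,\\ H(x,t-1),&x\in L,\ 1\le t\le2.\end{cases}$$
For $x\in L$ we have $q(x,2)=\beta(x)$ and $fq(x,t)=fH(x,|t-1|)$. The maps $fH(x,\max\{u,|t-1|\})$, $u\in I$, give a homotopy from $fq$ to $(x,t)\mapsto\alpha(x)$ that is stationary on $K\times0$ and on $L\times2$. Its tracks have $\delta$-diameter $\le1$.

Take a deformation $\omega_u$ of $K$ rel $L$ such that $\omega_0=\mathrm{id}$ and $\omega_1$ maps a neighbourhood $U$ of $L$ into $L$. Choose it so small that the tracks of $\alpha\omega$ have $\delta$-diameter $\le1$. Let $\varphi\colon K\to[0,2]$ be $2$ on $L$ and $0$ outside $U$. Then $p=q\circ(\omega_1,\varphi)$ extends $\beta$, and $fp\simeq\alpha\omega_1\simeq\alpha$ rel $L$ as required. ∎

**Proposition 5.** *Let $f\colon X\to Y$ be $\delta$-split, and let $d_X,d_Y$ be metrics on $X,Y$. There are an $n$-complex $P$, a $d_X$-fine map $p\colon P\to X$ and a $d_Y$-fine map $\Gamma\colon P\times I\to Y$ such that $\Gamma(\cdot,0)=fp$ and the tracks of $\Gamma$ have $\delta$-diameter $\le4$.*

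We attach discs one at a time. The construction is arranged so that, however many discs are attached, each track of $\Gamma$ lies in two tracks supplied by Lemma 4.

*Proof.* **Step 1: the shape of the construction.** Starting with $P_0=\emptyset$, we shall construct compact polyhedra $P_k$ of dimension $\le n$, maps $p_k\colon P_k\to X$, and homotopies $G_k\colon P_k\times I\to Y$. Each $G_k$ starts at $fp_k$ and has tracks of $\delta$-diameter $\le2$.

Triangulate $P_k$ so finely that $p_k(\tau)$ and $G_k(\tau\times\{t\})$ have diameter $<2^{-k}/6$ for every simplex $\tau$ and every $t$. Let $Q_k$ be the $(n-1)$-skeleton. The next polyhedron $P_{k+1}$ will contain $Q_k\times I$ as a subpolyhedron, and for $z\in Q_k$ and $t\in I$ we shall have
$$p_{k+1}(z,0)=p_k(z),\qquad G_{k+1}((z,0),t)=fp_k(z),\qquad G_{k+1}((z,t),1)=G_k(z,t).\tag{1}$$

Let $\Delta=\{(s,t):0\le s\le t\le1\}$. Form the locally compact polyhedron
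$$T=P_0\cup(Q_0\times\Delta)\cup P_1\cup(Q_1\times\Delta)\cup P_2\cup\cdots$$
by identifying, for $z\in Q_k$, the point $(z,0,1)$ with $z\in P_k$, and the point $(z,t,t)$ with $(z,t)\in P_{k+1}$. Let $T_m$ be the part of $T$ ending with $P_m$.

Choose nondecreasing maps $c_k\colon I\to I$ equal to $0$ on $[0,2^{-k-1}]$ and to $1$ on $[2^{-k},1]$. Thus
$$c_k(u)>0\ \Longrightarrow\ c_{k+1}(u)=1.\tag{2}$$
On $P_k$ put $p=p_k$ and $\Gamma(z,u)=G_k(z,c_k(u))$. On $Q_k\times\Delta$ put
$$p(z,s,t)=p_{k+1}(z,s),\qquad \Gamma((z,s,t),u)=G_{k+1}\big((z,r),c_{k+1}(u)\big),$$
where $r$ is the median of $s$, $c_k(u)$ and $t$.

By (1) and (2) these formulas agree where the pieces meet. They define $p\colon T\to X$ and $\Gamma\colon T\times I\to Y$ with $\Gamma(\cdot,0)=fp$. The track of $(z,s,t)$ is the $G_{k+1}$-track of $(z,s)$ followed by part of the $G_k$-track of $z$. Hence all tracks have $\delta$-diameter $\le4$.

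**Step 2: pushing spheres forward.** In $Q_k\times\Delta\times I$, move $(s,t)$ linearly to $(r,r)$, keeping $z$ and $u$ fixed. Call this deformation the *$k$-th slide*. It fixes the part lying in $P_{k+1}\times I$ and ends there. It does not change the median, so it does not change $\Gamma$. When $u=0$ it does not change $s$, so it does not change $p$.

Let $(w,u)$ be a sphere in $T_m\times I$. For $k=0,1,\dots,m$ in turn, push the part of $w$ lying in $P_k$ into $Q_k$, using (F3) and a linear homotopy, and then, if $k<m$, apply the $k$-th slide. The push is continuous because at that moment $w$ lies in $P_k\cup(Q_k\times\Delta)\cup\dots\cup P_m$, and $P_k$ meets the later pieces only in $Q_k$. Since $\sum_k2^{-k}/6=\frac13$, we obtain:

> $(*)$ Every sphere in $T_m\times I$ can be deformed into $Q_m\times I$, changing $\Gamma$ by less than $\frac13$. Every sphere in $T_m=T_m\times0$ can be deformed into $Q_m$, changing $p$ by less than $\frac13$.

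**Step 3: attaching discs.** Fix countable bases of $X$ and $Y$ that are closed under finite unions. A *task of stage $m$* consists of a basic open set $O$ and a homotopy class of one of the following two kinds:

* (X) the class of a sphere $\sigma$ in $p^{-1}(O)\cap T_m$ such that $p\sigma$ bounds in $O\subset X$;
* (Y) the class of a sphere $\sigma$ in $\Gamma^{-1}(O)\cap(T_m\times I)$ such that $\Gamma\sigma$ bounds in $O\subset Y$.

Put $O'=N_{1/3}(O)$. The task is *done* once $\sigma$ bounds in $p^{-1}(O')$, respectively in $\Gamma^{-1}(O')$.

An open subset of a compact polyhedron has only countably many homotopy classes of spheres, so each stage has countably many tasks. By diagonal enumeration we assign one task of a stage $m\le k$ to the construction of $P_{k+1}$, in such a way that every task is eventually assigned.

We use the following operation. Let $q$ be a map defined on a compact polyhedron $R$ of dimension $\le n$, and let $\sigma'$ be a sphere in $R$ such that $q\sigma'$ bounds in $O'$. We can enlarge $R$, keeping it compact and of dimension $\le n$, and extend $q$, so that $\sigma'$ bounds in $q^{-1}(O')$. To do so, make $\sigma'$ simplicial by a small homotopy, attach its simplicial mapping cylinder, and cap the free end with a disc. Extend $q$ over the cylinder by the collapse onto $R$, and over the disc by a map into $O'$. We call this *filling* $\sigma'$. For the empty sphere it adds one point.

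*Task of kind* (X). By $(*)$, $\sigma$ is homotopic in $p^{-1}(O')$ to a sphere $\sigma'$ in $Q_k$. Fill $\sigma'$ with respect to $p_k$, obtaining $L\supset Q_k=Q_k\times0$ and $\beta\colon L\to X$. Put $P_{k+1}=L\cup(Q_k\times I)$ and $\alpha=f\beta\cup G_k$. Lemma 4 gives $p_{k+1}$ and $G_{k+1}$ satisfying (1). The $k$-th slide takes $\sigma'$ to its copy in $Q_k\times0\subset L$, which bounds in $p^{-1}(O')$. The task is done.

*Task of kind* (Y). By $(*)$, $\sigma$ is homotopic in $\Gamma^{-1}(O')$ to a sphere $(z,u)$ in $Q_k\times I$. Put $\sigma'=(z,c_k(u))$, so that $G_k\sigma'=\Gamma(z,u)$ bounds in $O'$. Fill $\sigma'$ with respect to $G_k$, obtaining $P_{k+1}\supset Q_k\times I$ and $\alpha\colon P_{k+1}\to Y$. Lemma 4, with $L=Q_k\times0$ and $\beta=p_k$, gives $p_{k+1}$ and $G_{k+1}$ satisfying (1).

The $k$-th slide takes $(z,u)$ to the sphere $(\sigma',u)$ in $P_{k+1}\times I$. Now increase the last coordinate linearly to $1$, keeping $\sigma'$ fixed. This does not change $\Gamma$: use (1) at points where $c_k(u)=0$, and (2) at the others. Since $\Gamma(\cdot,1)=\alpha$ on $P_{k+1}$, the sphere $(\sigma',1)$ bounds in $\Gamma^{-1}(O')$. The task is done.

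**Step 4: conclusion.** Let $\sigma$ be a sphere in $T\times I$ such that $\Gamma\sigma$ bounds in $S$. By compactness, $\sigma$ lies in some $T_m\times I$, and $\Gamma\sigma$ bounds in a basic set $O\subset N_{1/3}(S)$. Hence $\sigma$ bounds in $\Gamma^{-1}(N_{2/3}(S))$. The same argument applies to $p$.

Triangulate $T$ so that all the sets $p(\tau)$ and $\Gamma(\tau\times\{u\})$ have diameter $<\frac13$, and let $P$ be the $n$-skeleton. Pushing the $T$-coordinate of the bounding discs into $P$ by (F3) shows that $p|P$ is $d_X$-fine and $\Gamma|P\times I$ is $d_Y$-fine. ∎

## 4. The staircase

**Proposition 6.** *Let $Z$ be a Z-set in an $\mathcal N_n$-space $X$, and let $f\colon X\to Y$ be $\delta$-split. For every metric $d$ on $Y$ there is a $d$-fine map $g\colon X\to Y$ with $d(g|Z,f|Z)\le1$ and $\delta(g,f)\le5$.*

*Proof.* After replacing $d$ by $5(d+\delta)$, we may assume $d\ge\delta$, and need only make $g$ fine for $d/5$. Put $M=6n+9$.

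**Step 1: a sequence of metrics.** We choose metrics $d_0,d_1,\dots$ on $X$ with
$$d_0\ge d^f,\qquad d_{k+1}\ge(2d_k)^*\ge2d_k.\tag{3}$$
First choose $d_0,\dots,d_M$. Take $P,p,\Gamma$ from Proposition 5 with $d_X=(2d_M)^*$ and $d_Y=d$. By Lemma 3 there is a closed embedding $\iota\colon P\to X$ with $d_X(\iota,p)\le1$ whose image $A$ misses $Z$.

Apply Lemma 1 to the fine map $p$, with $\alpha=\mathrm{id}_X$ and $\beta=\iota^{-1}$. It gives $\rho\colon X\to P$ with $\rho\iota=\mathrm{id}$ and $d_M(p\rho,\mathrm{id})\le\frac12$. So $\pi=\iota\rho$ is a retraction onto $A$ with $d_M(\pi,\mathrm{id})\le1$.

Now let $k\ge M$, with $d_k$ already chosen. Since $A$ is locally compact, Lemma 3 gives $\theta_k\colon X\to X$ with $d_k(\theta_k,\mathrm{id})\le1$ and $\overline{\theta_k(X)}\cap A=\emptyset$. Choose $d_{k+1}$ so large that (3) holds and
$$d_{k+1}(\theta_k(X)\cup Z,\,A)\ge1,\tag{4}$$
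$$d_{k+1}(x,x')\ge\max_{u\in I}d\big(\Gamma(\rho x,u),\Gamma(\rho x',u)\big),\tag{5}$$
and $d_{k+1}\ge d_k+d_k^\pi$. As $\pi$ fixes $A$, the last condition gives
$$d_k(x,\pi x)\le d_{k+1}(x,A)\qquad(k\ge M).\tag{6}$$

**Step 2: the map.** Define the *height*
$$\lambda(x)=M+\sum_{k>M}\max\{0,\,1-d_k(x,A)\}\in[M,\infty].$$
Because the metrics at least double at each step,
$$d_k(x,A)\le1\ \Rightarrow\ \lambda(x)\ge k-2,\qquad\quad d_k(x,A)\ge1,\ k\ge M\ \Rightarrow\ \lambda(x)\le k.\tag{7}$$
The sum is locally finite off $A$. Hence $\lambda$ is continuous and $\lambda^{-1}(\infty)=A$. By (4), $\lambda=M$ on $Z$.

Extend $\Gamma$ to $P\times(-\infty,\infty]$ by making it stationary outside $I$. Slow it down by putting
$$\Phi(z,t)=\Gamma\big(z,(t-3M)\eta(z)\big),$$
where $\eta\colon P\to(0,1]$ is continuous and so small that
$$|t-t'|\le M+2\ \Longrightarrow\ d(\Phi(z,t),\Phi(z,t'))\le1.\tag{8}$$
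Then $\Phi(z,t)=fp(z)$ for $t\le3M$. Also $\Phi|P\times\mathbb R$ is $d$-fine, because $P\times\mathbb R$ deforms into $P\times I$ without changing $\Gamma$, and $\Phi$ differs from $\Gamma$ by a homeomorphism of $P\times\mathbb R$. Define
$$g(x)=\Phi(\rho x,\lambda x).$$
We have $d(fp\rho,f)\le1$, and $g=fp\rho$ on $Z$. Moreover $g(x)$ and $fp\rho(x)$ lie on one track of $\Gamma$. This gives both required inequalities, and it remains to prove fineness.

**Step 3: shells.** For $a\in A$ and integers $k\ge M$ and $0\le c\le M$, put
$$V_c(a,k)=\{x\in X:\ d_{k-c}(x,a)\le1\le d_{k+c}(x,A)\}.$$
These are the points near $a$ of height about $k$. The sets increase with $c$.

*Claim 1. If $x\notin A$ and $k=\lceil\lambda x\rceil$, then $x\in V_3(\pi x,k)$.*

Since $\lambda x<k+1$, (7) gives $d_{k+3}(x,A)>1$. If $k-3\le M$, then $d_{k-3}(x,\pi x)\le d_M(x,\pi x)\le1$. Otherwise $\lambda x>k-2$ gives $d_{k-2}(x,A)<1$ by (7), and (6) applies.

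*Claim 2. If $c+2\le M$, every sphere $\sigma$ in $V_c(a,k)$ bounds in $V_{c+2}(a,k)$.*

Put $i=k-c-1$ and $l=k+c$. By (3) and Corollary 2(c), $\sigma$ bounds a disc $\bar\sigma$ in $B_{d_i}(a,\frac12)$. By Corollary 2(b), $\sigma$ is homotopic to $\theta_{l+1}\sigma$ within $d_l$-distance $\frac12$ of $\sigma$. This homotopy and the disc $\theta_{l+1}\bar\sigma$ together form a disc bounded by $\sigma$, lying in $B_{d_i}(a,1)$. The homotopy stays at $d_l$-distance $\ge\frac12$ from $A$. So by (3) and (4), the whole disc stays at $d_{l+2}$-distance $\ge1$ from $A$.

*Claim 3. If $t\ge M$ and $x\in V_M(a,\lceil t\rceil)$, then $d(gx,\Phi(\rho a,t))\le3$.*

Put $k=\lceil t\rceil$. By (7), $k-M-2\le\lambda x\le k+M$, so $|\lambda x-t|\le M+2$. If $k>2M$, then $d_{M+1}(x,a)\le1$, and (5) and (8) bound the distance by $2$. If $k\le2M$, then $t,\lambda x\le3M$, so the two points are $fp\rho x$ and $fp\rho a$. Their distance is at most
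$$d_0(p\rho x,x)+d_0(x,a)+d_0(a,p\rho a)\le3.$$

**Step 4: $g$ is fine.** Let $\sigma$ be a sphere in $X$ such that $g\sigma$ bounds in $S$. By Lemma 3 and Corollary 2(b), $\sigma$ is homotopic to a sphere $\sigma'\colon\partial D\to X\setminus A$, by a homotopy along which $g$ changes by at most $1$. Since $\Phi$ is fine, $(\rho\sigma',\lambda\sigma')$ extends to a map
$$(z,t)\colon D\to P\times\mathbb R\quad\text{with}\quad\Phi(z,t)(D)\subset N_2(S).$$
Replace $t$ by $\max\{t,M\}$. This changes neither $\Phi(z,t)$ nor the boundary values.

For $w\in D$ write $V_c(w)=V_c(\iota z(w),\lceil t(w)\rceil)$, and let $\bar k=\max_w\lceil t(w)\rceil$. Triangulate $D$ so that on each simplex $t$ varies by at most $1$ and $\iota z$ has $d_{\bar k}$-diameter at most $1$. By (3),
$$V_c(w')\subset V_{c+2}(w)\quad\text{if }w,w'\text{ lie in one simplex and }c+2\le M.\tag{9}$$

We extend $\sigma'$ to $\gamma\colon D\to X$ over successive skeleta. By Claim 1, $\gamma(w)\in V_3(w)$ on $\partial D$. Suppose that $\gamma(w)\in V_c(w)$ on $\partial D\cup D^{(i-1)}$, where $c=6i+3$ and $0\le i\le n$. Let $\tau$ be an $i$-simplex not in $\partial D$, and pick $w_\tau\in\tau$. By (9), $\gamma|\partial\tau$ lies in $V_{c+2}(w_\tau)$. By Claim 2 it extends over $\tau$ within $V_{c+4}(w_\tau)$. By (9) again, $\gamma(w)\in V_{c+6}(w)$ for all $w\in\tau$.

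At the end, $\gamma(w)\in V_M(w)$ for every $w\in D$. Claim 3 gives $g\gamma(D)\subset N_5(S)$. Hence $\sigma$ bounds in $g^{-1}(N_5(S))$, so $g$ is $(d/5)$-fine. ∎

## 5. Back and forth

From now on, $X$ and $Y$ are $\mathcal N_n$-spaces and $h\colon Z_X\to Z_Y$ is a homeomorphism of Z-sets. For a metric $d$ on $Y$, call $f\colon X\to Y$ *$d$-good* if it is $d$-fine and $d(f|Z_X,h)\le1$. Good maps $Y\to X$ are defined in the same way, using $h^{-1}$. For any metric $d$ on $X$ or $Y$, put
$$\bar d=16d,\qquad d^\sharp=(2\bar d^{\,*})^*.$$

**Lemma 7.** *Let $f\colon X\to Y$ be $d^\sharp$-good. For every metric $d'$ on $X$ there is a $d'$-good map $g\colon Y\to X$ with $d(fg,\mathrm{id})\le1$.*

*Proof.* By Lemma 3 there is a closed embedding $e\colon X\to Y$ that misses $Z_Y$ and satisfies $d^\sharp(e,f)\le1$. By Lemma 1 with $\alpha=\mathrm{id}_Y$, the map $e^{-1}\cup h^{-1}$ on $e(X)\cup Z_Y$ extends to $r\colon Y\to X$ with $\bar d^{\,*}(fr,\mathrm{id})\le\frac12$. Thus $re=\mathrm{id}$ and $\bar d^{\,*}(er,\mathrm{id})\le1$.

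By Corollary 2(b), each map $\beta$ into $Y$ from a compact polyhedron of dimension $<n$ is homotopic to $er\beta$, with tracks of $\bar d$-diameter $\le2$. The images of these tracks under $fr$ have $\bar d$-diameter $\le3$. So $r$ is $\delta$-split for $\delta=\bar d^{\,f}/3$.

Proposition 6, applied to $r$ and $Z_Y$, gives a $d'$-good map $g$ with $\bar d(fg,fr)\le15$. Hence $\bar d(fg,\mathrm{id})\le16$. ∎

**Theorem B.** *Let $d$ be a complete metric on $Y$, and let $f\colon X\to Y$ be $d^\sharp$-good. Then $h$ extends to a homeomorphism $F\colon X\to Y$ with $d(F,f)\le3$.*

*Proof.* Let $X_k=Y$ for even $k$ and $X_k=X$ for odd $k$. Put $d_0=d$ and $f_0=f$. Suppose we have a complete metric $d_k$ on $X_k$ and a $d_k^\sharp$-good map $f_k\colon X_{k+1}\to X_k$. Choose a complete metric $d_{k+1}$ on $X_{k+1}$ with
$$d_{k+1}\ge2d_k^{f_k}\qquad\text{and, if }k\ge1,\qquad d_{k+1}\ge2d_{k-1}.$$
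Lemma 7 gives a $d_{k+1}^\sharp$-good map $f_{k+1}$ with $d_k(f_kf_{k+1},\mathrm{id})\le1$. This defines the sequence.

Comparing $f_{k+2}$ and $f_k$ with $f_kf_{k+1}f_{k+2}$ gives $d_k(f_{k+2},f_k)\le1+\frac12$. Since $d_{k+2m}\ge2^md_k$, the maps $f_{k+2m}$ converge $d_k$-uniformly to a map $F_k$ with $d_k(F_k,f_k)\le3$. Clearly $F_{k+2}=F_k$. Furthermore,
$$\begin{aligned}d_k(F_kF_{k+1},\mathrm{id})&\le d_k(F_kF_{k+1},f_kF_{k+1})+d_k(f_kF_{k+1},f_kf_{k+1})+d_k(f_kf_{k+1},\mathrm{id})\\&\le3+\tfrac32+1.\end{aligned}$$
Replacing $k$ by $k+2m$ and letting $m\to\infty$ shows that $F_kF_{k+1}=\mathrm{id}$. So $F=F_0$ is a homeomorphism with inverse $F_1$. Finally, $d(f_{2m}|Z_X,h)\le2^{-m}$, so $F|Z_X=h$. ∎

## 6. Proof of Theorem A

A homeomorphism is an $n$-homotopy equivalence, so one direction is trivial.

Conversely, let $f\colon X\to Y$ be an $n$-homotopy equivalence extending $h$. By Lemma 3 and Corollary 2(b), $f$ has an $n$-homotopy inverse $e\colon Y\to X$ that is a closed embedding missing $Z_X$.

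*Claim. The map $e^{-1}\cup h$ on $e(Y)\cup Z_X$ extends to a map $r\colon X\to Y$.*

Fix a metric $d_0$ on $Y$, and put $d_1=d_0^*$ and $d_2=d_1^*$. By Corollary 2(d) there are an $n$-complex $K$ and maps $\kappa\colon Y\to K$ and $\mu\colon K\to Y$ with
$$d_2(\mu\kappa,\mathrm{id})<1,\qquad d_2(fe\mu\kappa,fe)<1.$$
Extend $\kappa e^{-1}$ to a map $\bar\kappa\colon W\to K$ on a closed neighbourhood $W$ of $e(Y)$. Take $W$ so small that it misses $Z_X$ and $d_2(fe\mu\bar\kappa,f|W)\le1$. By Corollary 2(a), $fe\mu\bar\kappa$ extends to $f_1\colon X\to Y$ with $d_1(f_1,f)\le1$.

Since $fe$ is $n$-homotopic to the identity, there is a map
$$H\colon(K\times\{0,1\})\cup(K^{(n-1)}\times I)\to Y,\qquad H(\cdot,0)=fe\mu,\quad H(\cdot,1)=\mu.$$
Its domain is the $n$-skeleton of the cell complex $K\times I$. Let $\varphi\colon W\to I$ be $1$ on $e(Y)$ and $0$ on the boundary of $W$. Push $(\bar\kappa,\varphi)$ into this skeleton by (F3), compose with $H$, and use $f_1$ outside $W$. This gives a map $f_2\colon X\to Y$ that equals $\mu\kappa e^{-1}$ on $e(Y)$ and $f_1$ on $Z_X$. So $f_2$ is within $d_1$-distance $1$ of $e^{-1}\cup h$ on $e(Y)\cup Z_X$, and Corollary 2(a) proves the claim.

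Now $re=\mathrm{id}$. For every map $\beta$ into $X$ from a compact polyhedron of dimension $<n$,
$$\beta\simeq ef\beta=er(ef\beta)\simeq er\beta.$$
Thus $r$ is $\delta$-split with $\delta=0$. Fix a complete metric $d$ on $Y$. Since $r|Z_X=h$, Proposition 6 gives a $d^\sharp$-good map $X\to Y$. By Theorem B, $h$ extends to a homeomorphism. ∎

## 7. Consequences

Theorem A with empty Z-sets is the topological rigidity theorem: $n$-homotopy equivalent $\mathcal N_n$-spaces are homeomorphic. Theorem B with $f=\mathrm{id}$ is the local Z-set unknotting theorem of [Na], since $d^\sharp$ depends only on $Y$ and $d$. Theorem B with empty Z-sets recovers the result of [CN] that fine $n$-homotopy equivalences are near-homeomorphisms, because such maps are $d$-fine for every $d$.

Finally, let $\nu^n\subset\mathbb R^{2n+1}$ be the set of points with at most $n$ rational coordinates. Two preliminary facts, collected in [Na, Ch. 2] and not used above, say that every Polish manifold modelled on $\nu^n$ is an $\mathcal N_n$-space, and that every $\mathcal N_n$-space is $n$-homotopy equivalent to an open subset of $\nu^n$. With them, Theorem A gives the characterization and open embedding theorems exactly as in [Na, Ch. 8]: the $\mathcal N_n$-spaces are precisely the $n$-dimensional Nöbeling manifolds, and each is homeomorphic to an open subset of $\nu^n$.
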